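\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\numberwithin{equation}{section}

\title{Sharp estimates for Riesz transforms of Schr\"odinger operators
with strongly subcritical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=-\Delta+V^+-V^-$ on a complete Riemannian manifold, where
$V^-\le\alpha(-\Delta+V^+)$ as quadratic forms and $0<\alpha<1$. Put
$\kappa=\sqrt{1-\alpha}$ and $p_-=2/(1+\kappa)$. With no assumption on the
geometry, we prove that $\nabla A^{-1/2}$ and $|V|^{1/2}A^{-1/2}$ are bounded on
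$L^p$ for $p\in(p_-,2]$, with norm at most $C_\alpha(p-p_-)^{-1/2}$, and that they
map $L^{p_-}$ into the Lorentz space $L^{p_-,2/\kappa}$. In particular they are of
weak type $(p_-,p_-)$. The range, the growth of the norm and the Lorentz exponent
are all optimal. On $\R^N$, and on doubling manifolds with a Gaussian upper bound,
boundedness is known on a larger interval $(p_0',2]$. There we prove restricted
weak type at $p_0'$ for every such potential, which is again optimal.\\
\textbf{Keywords:} Riesz transforms, Schr\"odinger operators, form-bounded
potentials, Lorentz spaces, Riemannian manifolds.
\end{abstract}

\section{Introduction and definitions}

Let $M$ be a complete connected Riemannian manifold with Riemannian measure $\mu$,
and let $V=V^+-V^-$ with $0\le V^\pm\in L^1_{loc}(M)$. The supports of $V^+$ and
$V^-$ need not be disjoint. On
$D(\fa)=\{u\in W^{1,2}(M):\int V^+u^2\,d\mu<\infty\}$ consider the forms
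\[
\fa_0(u,v)=\int(\nabla u\cdot\nabla v+V^+uv)\,d\mu,\qquad
\fa(u,v)=\fa_0(u,v)-\int V^-uv\,d\mu .
\]

\begin{df}
The potential $V$ is \emph{strongly subcritical with constant} $\alpha\in(0,1)$ if
\begin{equation}\label{sub}
\int V^-u^2\,d\mu\le\alpha\,\fa_0(u,u)\qquad\text{for all }u\in D(\fa).
\end{equation}
\end{df}

We assume \eqref{sub} throughout and set
\[
\kappa=\sqrt{1-\alpha},\qquad p_-=\frac2{1+\kappa},\qquad p_+=p_-'=\frac2{1-\kappa}.
\]
Both forms are closed and nonnegative. They define self-adjoint operators
$A_0=-\Delta+V^+$ and $A=A_0-V^-$, whose semigroups preserve positivity. To treat
the two Riesz transforms together we put
$\Gamma u=(\nabla u,(V^++V^-)^{1/2}u)$. Then
\begin{equation}\label{gam}
\|\Gamma u\|_2^2\le2\fa_0(u,u)\le2\kappa^{-2}\|A^{1/2}u\|_2^2,\qquad
\Gamma u=0\ \text{ a.e. on }\{u=0\}.
\end{equation}
By the spectral theorem $\Gamma(A+\eta)^{-1/2}$ converges strongly on $L^2$ as
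$\eta\downarrow0$. We denote the limit by $T=\Gamma A^{-1/2}$; it satisfies
$TA^{1/2}u=\Gamma u$. Any bound for $T$ is a bound for $\nabla A^{-1/2}$ and for
$|V|^{1/2}A^{-1/2}$.

For $M=\R^N$, $N\ge3$, and $V^+=0$, Assaad \cite{As} proved that $T$ is bounded on
$L^p$ for $p\in(p_0',2]$, where
\begin{equation}\label{p0}
p_0=\frac{N}{N-2}\,p_+ .
\end{equation}
(Her parameter $\varepsilon$ is given by $\alpha=1/(1+\varepsilon)$.) Her proof
rests on the bounds of Liskevich, Sobol and Vogt \cite{LSV} for the semigroup, and
she showed that the result fails for $p<p_0'$. Assaad and Ouhabaz \cite{AO}
obtained the same range for signed potentials on doubling manifolds with a Gaussian
upper bound, $N$ being the doubling exponent. Further results under such geometric
assumptions are in \cite{CMO,De}. For inverse square potentials, where the kernels
can be described precisely, the exact range was found by Hassell and Lin \cite{HL}
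(see also \cite{KMVZZ}), and He \cite{He} proved restricted weak type at its
endpoints. Without doubling, Cometx \cite{Co} studied the related
Littlewood--Paley--Stein functions.

For $V^-=0$ the geometric assumptions have recently been removed. Ouyang, Spector
and Stockdale \cite{OSS} used an obstacle problem to get a dimension-free weak
$(1,1)$ bound on $\R^N$. By this method Chen, Jiang, Li and Li \cite{CJLL} proved
the Coulhon--Duong conjecture: $\nabla(-\Delta)^{-1/2}$ is of weak type $(1,1)$ on
every complete manifold. Ouhabaz \cite{Ou1} extended this to magnetic Schr\"odinger
operators, and an abstract version is in \cite{BHV}. These arguments need a
semigroup that is contractive on $L^1$. When $V^-\ne0$, the semigroup need not even
act on $L^1$.

In this paper we allow a negative part and still assume nothing about $M$. We prove
in Theorem \ref{main} that
\[
\|Tf\|_{p}\le\frac{C}{\sqrt{p-p_-}}\,\|f\|_p\quad(p_-<p\le2),\qquad
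\|Tf\|_{p_-,2/\kappa}\le C\|f\|_{p_-},
\]
where $C$ depends only on $\alpha$. On $\R^N$ these bounds are therefore
independent of the dimension. A constant potential on hyperbolic space shows that
none of $p_-$, $1/2$ and $2/\kappa$ can be improved. We then return to the setting
of \cite{As,AO} and prove in Theorem \ref{end} that $T$ maps $L^{p_0',1}$ into
$L^{p_0',\infty}$. On $\R^N$ no other pair of Lorentz spaces with exponent $p_0'$
will do. Finally, for every $\alpha$ there is a potential on $\R^N$ for which
boundedness fails for all $p>2$. Thus, for the class of all potentials satisfying
\eqref{sub}, the range is exactly $(p_-,2]$ on general manifolds and exactly
$(p_0',2]$ on $\R^N$. An individual potential may of course have a larger range.

Both theorems start from the classical test function $|u|^{p-2}u$ (see \cite{LSV}),
which gives no gradient bound at $p=p_\pm$. We make it linear on one side of a level
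$\lambda$, in the spirit of the truncations of Boccardo and Gallou\"et \cite{BG},
and recover a gradient bound on that side. For Theorem \ref{main} we write
$T=(\Gamma A_0^{-1/2})(A_0^{1/2}A^{-1/2})$ and use that the second factor differs
from the identity by a positive operator. This idea is due to Dziuba\'nski
\cite{Dz} for nonnegative potentials (see also \cite{Ou2}), where the estimate is
made in $L^1$. Here we estimate the positive operator by a semigroup version of the
Muckenhoupt--Wheeden inequality \cite{MW} and an optimization of Hedberg's type
\cite{Hed}. Theorem \ref{end} follows the Calder\'on--Zygmund scheme of
\cite{CD,BK}, in Sikora's wave equation form \cite{Si}.

Functions are real-valued, $(\cdot,\cdot)$ is the inner product of $L^2$, and $p'$
is the dual exponent of $p$. We write $\|\cdot\|_{p,s}$ for the quasi-norm of the
Lorentz space $L^{p,s}$, so that
$\|g\|_{p,s}^s\approx\sum_{k\in\mathbb Z}(2^{kp}\mu\{|g|>2^k\})^{s/p}$ for
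$s<\infty$. We use the standard facts on normability and real interpolation of
these spaces \cite{BL}. Estimates are stated for $f\in L^2$ and extend by density.
In Sections 2 and 3 the positive constants $C,c$ depend only on $\alpha$.

\section{Level set estimates}

In this section and the next we write $q=p_-$. The following inequality is used at
both endpoints.

\begin{prop}\label{test}
Let $p\in[p_-,p_+]$, $\lambda>0$ and
$\Phi(s)=\operatorname{sgn}(s)\min(|s|,\lambda^{2-p}|s|^{p-1})$. For all
$u\in D(\fa)$,
\[
\fa(u,\Phi(u))\ge\kappa^2\int_{\{\Phi(u)=u\}}|\nabla u|^2\,d\mu
+\kappa^2\int V^+u\,\Phi(u)\,d\mu .
\]
\end{prop}

\begin{proof}
The functions $\Phi$ and $\Psi(s)=(s\Phi(s))^{1/2}$ are Lipschitz, piecewise $C^1$,
and vanish at $0$. Hence $\Phi(u),\Psi(u)\in D(\fa)$. Applying \eqref{sub} to
$\Psi(u)$ gives
\[
\fa(u,\Phi(u))\ge\int\big(\Phi'(u)-\alpha\Psi'(u)^2\big)|\nabla u|^2\,d\mu
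+\kappa^2\int V^+u\,\Phi(u)\,d\mu .
\]
We may ignore the set $\{|u|\in\{0,\lambda\}\}$, on which $\nabla u=0$ a.e. Where
$\Phi(s)=s$ we have $\Phi'-\alpha\Psi'^2=\kappa^2$. Elsewhere
\[
\Phi'(s)-\alpha\Psi'(s)^2=(|s|/\lambda)^{p-2}\,(p-1-\alpha p^2/4)\ge0,
\]
because $p_\pm$ are the roots of the last factor.
\end{proof}

For $0\le f\in L^2$ we set
\[
U(t)=e^{-tA}f,\qquad U^*=\sup_{t>0}\frac1t\int_0^tU(s)\,ds,\qquad
dm=V^-\,d\mu\,dt\ \text{ on }M\times(0,\infty).
\]
Suprema of $L^2$-continuous families are taken over rational parameters. Such a
supremum dominates every member of the family almost everywhere. Part (i) below is
known \cite{LSV}; the estimate we need most is (iii).

\begin{prop}\label{heat}
Let $0\le f\in L^2$.
\begin{enumerate}
\item[(i)] $e^{-tA}$ is a contraction on $L^p$ for $p\in[p_-,p_+]$.
\item[(ii)] $\|U^*\|_p\le p'\|f\|_p$ for $p\in[p_-,p_+]$.
\item[(iii)] $\|U\|_{L^{q,\infty}(m)}\le C\|f\|_q$.
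\item[(iv)] $\|U\|_{L^p(m)}\le C(p-q)^{-1/p}\|f\|_p$ for $q<p\le(q+2)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Phi$ as in Proposition \ref{test} with $p=q$, and let $J(s)=\int_0^s\Phi$.
For $s\ge0$ we have $\Phi(s)=s$ exactly when $s\le\lambda$, and
$s\Phi(s)\ge(s\wedge\lambda)^2$. Therefore, for $t>0$,
\[
\frac d{dt}\int J(U)\,d\mu=-\fa(U,\Phi(U))
\le-\kappa^2\fa_0(U\wedge\lambda,U\wedge\lambda).
\]
In particular $\int J(U(t))\le\int J(f)$. As $\lambda\downarrow0$,
$\lambda^{q-2}J(s)$ increases to $s^q/q$. This gives (i) for $p=q$, and the other
exponents follow by duality and interpolation.

Akcoglu's theorem \cite{Ak} states that a positive contraction $S$ of $L^p$,
$1<p<\infty$, satisfies $\|\sup_nn^{-1}\sum_{i<n}S^if\|_p\le p'\|f\|_p$. Apply it to
$S=e^{-2^{-k}A}$ and let $k\to\infty$. The Riemann sums converge in $L^2$, and
Fatou's lemma gives (ii).

Integrating the differential inequality and applying \eqref{sub} to
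$U\wedge\lambda$, we get
\[
\lambda^2m\{U>\lambda\}\le\int_0^\infty\fa_0(U\wedge\lambda,U\wedge\lambda)\,dt
\le\kappa^{-2}\int\min(f^2,\lambda^{2-q}f^q)\,d\mu .
\]
This contains (iii). Multiplying by $p\lambda^{p-3}$ and integrating in $\lambda$
gives
\[
\|U\|_{L^p(m)}^p\le\frac p{\kappa^2}\Big(\frac1{p-q}+\frac1{2-p}\Big)\|f\|_p^p,
\]
which proves (iv).
\end{proof}

The semigroup $P_t=e^{-tA_0}$ is symmetric and sub-Markovian. For a function $F$ on
$M\times(0,\infty)$ put
\[
\cE F=\int_0^\infty P_a\big(V^-F(a)\big)\,da .
\]

\begin{prop}\label{ext}
The positive operator $\cE$ is a contraction from $L^p(m)$ to $L^p(\mu)$ for
$1\le p\le2$. It maps $L^{q,\infty}(m)$ to $L^{q,\infty}(\mu)$ with norm at most
$C$.
\end{prop}

\begin{proof}
We have $(\cE F,g)=\int F(a)\,P_ag\,dm$. Now $\|P_ag\|_\infty\le\|g\|_\infty$, and
by \eqref{sub}
\[
\int(P_ag)^2\,dm\le\int_0^\infty\fa_0(P_ag,P_ag)\,da\le\tfrac12\|g\|_2^2 .
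\]
This proves the cases $p=1$ and $p=2$. The rest follows by interpolation.
\end{proof}

\section{Boundedness of $\nabla A^{-1/2}$ and $|V|^{1/2}A^{-1/2}$ on arbitrary
manifolds}

\begin{teo}\label{main}
Let $M$ be a complete Riemannian manifold and assume \eqref{sub}. There is a
constant $C$, depending only on $\alpha$, such that
\begin{align}
\|\Gamma A^{-1/2}f\|_{p_-,2/\kappa}&\le C\|f\|_{p_-},\label{m1}\\
\|\Gamma A^{-1/2}f\|_p&\le C(p-p_-)^{-1/2}\|f\|_p\qquad\text{for }p\in(p_-,2].
\label{m2}
\end{align}
In particular $\nabla A^{-1/2}$ and $|V|^{1/2}A^{-1/2}$ are of weak type
$(p_-,p_-)$.
\end{teo}

We begin with a reduction. Keep $\Gamma$ fixed, and replace $V^+$ by $V^++\eta$ and
$V^-$ by $V^-\wedge n$, where $\eta>0$. This preserves \eqref{sub} and \eqref{gam},
and \eqref{gam} is all that we use about $\Gamma$. Let $A_n$ be the resulting
operator. Its form decreases, on the fixed domain $D(\fa)$, to the closed form
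$\mathfrak b$ of $A+\eta$. By monotone convergence of forms
\cite[Chapter VIII, \S3]{Ka}, $w_n=A_n^{-1/2}f$ tends to $w=(A+\eta)^{-1/2}f$ in
$L^2$. Since $\mathfrak b(w_n,w_n)\le\|f\|_2^2=\mathfrak b(w,w)$, the convergence
also holds in the form norm, so $\Gamma w_n\to\Gamma w$ in $L^2$. By Fatou's lemma
it suffices to prove Theorem \ref{main} when
\begin{equation}\label{reg}
V^+\ge\eta>0\quad\text{and}\quad V^-\in L^\infty .
\end{equation}
We assume \eqref{reg} until that proof is complete. Both semigroups then decay
exponentially in $L^2$.

Our first tool is the weak $(1,1)$ estimate for nonnegative potentials. It is due to
\cite{OSS,CJLL,Ou1}, and it uses a decomposition that goes back to Brezis and
Strauss \cite{BS}. We reproduce the argument (compare \cite[Section 2]{BHV}),
because we need it for an operator $\Gamma$ that also contains $V^-$.

\begin{teo}\label{free}
For $f\in L^1\cap L^2$ and $\lambda>0$ we have
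$\mu\{|\Gamma A_0^{-1/2}f|>\lambda\}\le3\|f\|_1/\lambda$.
\end{teo}

\begin{proof}
Let $L=A_0^{1/2}\ge\sqrt\eta$. By subordination $e^{-tL}$ is sub-Markovian. Hence
$(Lu,\beta(u))\ge0$ for $u\in D(L)$ and every nondecreasing Lipschitz function
$\beta$ with $\beta(0)=0$. Put $\beta_n(s)=\max(-\lambda,\min(ns,\lambda))$. The map
$u\mapsto(L+n)^{-1}(f+nu-\beta_n(u))$ is a strict contraction of $L^2$. Its fixed
point $u_n$ solves
\[
Lu_n+g_n=f,\qquad g_n=\beta_n(u_n).
\]
Testing with $\beta_k(u_n)/\lambda$ and letting $k\to\infty$ gives
$\|g_n\|_1\le\|f\|_1$. Thus $\|g_n\|_2^2\le\lambda\|f\|_1$ and
$\mu\{|u_n|>\lambda/n\}\le\|f\|_1/\lambda$.

We have $g_n\in\lambda\operatorname{Sgn}(u_n-g_n/n)$, where
$\operatorname{Sgn}0=[-1,1]$. Since this graph is monotone,
\[
\sqrt\eta\,\|u_n-u_k\|_2^2\le-(g_n-g_k,u_n-u_k)
\le-\Big(g_n-g_k,\frac{g_n}n-\frac{g_k}k\Big)
\le\Big(\frac1n+\frac1k\Big)\lambda\|f\|_1 .
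\]
So $u_n$ converges in $L^2$ to some $u\in D(L)$, and $g_n$ converges weakly to
$g=f-Lu$. In the limit $\|g\|_2^2\le\lambda\|f\|_1$ and
$\mu\{u\ne0\}\le\|f\|_1/\lambda$. Finally $\Gamma L^{-1}f=\Gamma u+\Gamma L^{-1}g$,
and we conclude by \eqref{gam} and Chebyshev's inequality.
\end{proof}

It remains to estimate $A_0^{1/2}A^{-1/2}$. Fix $0\le f\in L^2$, and let $U$ and
$U^*$ be as in Section 2.

\begin{prop}\label{rep}
We have $A_0^{1/2}A^{-1/2}f=f+X$, where
\[
X=\cE F,\qquad F(a)=\frac1\pi\int_0^\infty\frac{\sqrt s}{\sqrt a\,(a+s)}\,U(s)\,ds .
\]
\end{prop}

\begin{proof}
Let $u=A^{-1/2}f$. The identity
$2\sqrt{\pi x}=\int_0^\infty(1-e^{-tx})t^{-3/2}dt$ and Duhamel's formula give
\begin{align*}
A_0^{1/2}u-A^{1/2}u&=\frac1{2\sqrt\pi}\int_0^\infty(e^{-tA}-P_t)u\,\frac{dt}{t^{3/2}}\\
&=\frac1{2\sqrt\pi}\int_0^\infty\!\!\int_0^\infty
P_a\big(V^-e^{-bA}u\big)\frac{db\,da}{(a+b)^{3/2}} .
\end{align*}
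Insert $e^{-bA}u=\pi^{-1/2}\int_b^\infty(s-b)^{-1/2}U(s)\,ds$ and use
\[
\int_0^s(a+b)^{-3/2}(s-b)^{-1/2}\,db=\frac{2\sqrt s}{\sqrt a\,(a+s)} .
\]
By \eqref{reg} these integrals converge absolutely in $L^2$.
\end{proof}

Note that $F(a)$ is nonnegative and nonincreasing in $a$. We compare $X$ with a
maximal function. Set
\[
S_t=\int_0^tP_a\big(V^-F(a)\big)\,da,\qquad
X^*=\sup_{b>0}\frac1b\int_0^bP_\sigma S_{2b}\,d\sigma .
\]

\begin{prop}\label{mw}
Let $\gamma=(q-1)/2$ and $\omega(s)=\min(s^2,s^{1+\gamma})$. For all $\lambda>0$,
\begin{equation}\label{mw1}
\mu\{X>\lambda\}\le C\int\omega(X^*/\lambda)\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
By homogeneity we may take $\lambda=1$. The function $\varphi(s)=\min(s,s^\gamma)$
is increasing, concave and Lipschitz on $[0,\infty)$, and $\varphi(0)=0$. Its
primitive $\Theta(s)=\int_0^s\varphi$ satisfies $\omega\le2\Theta$. Since $S_0=0$
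and $S_t\to X$ in $L^2$,
\[
\int\Theta(X)\,d\mu=\int_0^\infty\big(P_t(V^-F(t)),\varphi(S_t)\big)\,dt .
\]
Write $P_t=P_\sigma P_b$ with $t=b+\sigma$, average over $\sigma\in(0,t/2)$, and use
the symmetry of $P_\sigma$. The right side becomes
\[
\int_0^\infty\!\!\int_0^b\frac2{b+\sigma}
\big(P_b(V^-F(b+\sigma)),P_\sigma\varphi(S_{b+\sigma})\big)\,d\sigma\,db .
\]
Here $F(b+\sigma)\le F(b)$ and $S_{b+\sigma}\le S_{2b}$. Jensen's inequality for the
sub-Markovian operator $b^{-1}\int_0^bP_\sigma\,d\sigma$ gives
$b^{-1}\int_0^bP_\sigma\varphi(S_{2b})\,d\sigma\le\varphi(X^*)$. Consequently
\[
\int\omega(X)\,d\mu\le4\int_0^\infty\big(P_b(V^-F(b)),\varphi(X^*)\big)\,db
=4\int X\varphi(X^*)\,d\mu .
\]
For $0<\delta<1$ and $x,y\ge0$ we have
$x\varphi(y)\le\delta^\gamma\omega(x)+\delta^{-1}\omega(y)$, as one sees by
separating the cases $y\le\delta x$ and $y>\delta x$. Choose $\delta^\gamma=1/8$.
Since $\int\omega(X)\le\|X\|_2^2<\infty$, the first term can be absorbed. We obtain
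$\int\omega(X)\le C\int\omega(X^*)$, which implies \eqref{mw1}.
\end{proof}

\begin{prop}\label{hed}
For every $\tau\ge1$ there is a function $g_\tau\ge0$ such that
\[
X^*\le8\tau^{1/2}U^*+g_\tau,\qquad
\|g_\tau\|_{q,\infty}\le C\tau^{\frac12-\frac1q}\|f\|_q,
\]
and $\|g_\tau\|_p\le C\tau^{\frac12-\frac1p}(p-q)^{-1/p}\|f\|_p$ for
$q<p\le(q+2)/2$.
\end{prop}

\begin{proof}
We have
\[
\int_0^{2b}F(a)\,da=\frac2\pi\int_0^\infty\arctan\sqrt{2b/s}\;U(s)\,ds
\le\int_0^\infty\min\big(1,\sqrt{b/s}\big)U(s)\,ds .
\]
Also $\int_0^bP_{a+\sigma}\,d\sigma\le\int_0^{3b}P_\sigma\,d\sigma$ on nonnegative
functions when $a\le2b$. Therefore
\begin{equation}\label{xs}
\frac1b\int_0^bP_\sigma S_{2b}\,d\sigma\le\frac1b\int_0^{3b}P_\sigma
\Big(V^-\int_0^\infty\min\big(1,\sqrt{b/s}\big)U(s)\,ds\Big)d\sigma .
\end{equation}
We split the inner integral at $s=\tau b$.

By Duhamel's formula, $\int_0^tP_{t-s}(V^-U(s))\,ds\le U(t)$. Integrating over
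$0<t<4\theta b$, where $\theta\ge1$, we get
\[
\frac1b\int_0^{3b}P_\sigma\Big(V^-\int_0^{\theta b}U(s)\,ds\Big)d\sigma
\le\frac1b\int_0^{4\theta b}U(t)\,dt\le4\theta\,U^* .
\]
Since
\[
\min\big(1,\sqrt{b/s}\big)\one_{\{s\le\tau b\}}=\tau^{-1/2}\one_{\{s\le\tau b\}}
+\frac12\int_1^\tau\theta^{-3/2}\one_{\{s\le\theta b\}}\,d\theta ,
\]
the part $s\le\tau b$ of \eqref{xs} is at most $8\tau^{1/2}U^*$.

For the other part, observe that for $\sigma\le3b$
\[
\frac1b\int_{\tau b}^\infty\sqrt{b/s}\;U(s)\,ds
\le\sqrt3\int_{\tau/3}^\infty\theta^{-1/2}U(\theta\sigma)\,d\theta=:H_\tau(\sigma).
\]
So this part is at most $g_\tau:=\cE H_\tau$, which does not depend on $b$. The
dilation $U(\cdot)\mapsto U(\theta\,\cdot)$ multiplies the norms of $L^p(m)$ and
$L^{p,\infty}(m)$ by $\theta^{-1/p}$. For $q\le p\le(q+2)/2<2$ we have
$\int_{\tau/3}^\infty\theta^{-1/2-1/p}d\theta\le C\tau^{1/2-1/p}$. The bounds on
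$g_\tau$ now follow from Minkowski's inequality (in an equivalent norm, for
$L^{q,\infty}$), Proposition \ref{heat}(iii),(iv) and Proposition \ref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $f\ge0$. By Theorem \ref{free}, \eqref{gam} and the Marcinkiewicz
theorem, $\Gamma A_0^{-1/2}$ is bounded on $L^{q,2/\kappa}$ and on $L^p$ for
$q\le p\le(q+2)/2$, with norms at most $C$. By Proposition \ref{rep},
$Tf=\Gamma A_0^{-1/2}(f+X)$. Since $L^q\subset L^{q,2/\kappa}$, it suffices to
estimate $X$.

For \eqref{m1}, let $\|f\|_q=1$. By Proposition \ref{hed}, $X^*$ is finite a.e. For
$j\in\mathbb Z$ put
\[
E_j=\{2^j<X^*\le2^{j+1}\},\qquad w_j=2^{jq}\mu(E_j),\qquad
h_j=\int_{E_j}(U^*/q')^q\,d\mu .
\]
The sets $E_j$ are disjoint, so $\sum_jh_j\le1$ by Proposition \ref{heat}(ii). At
almost every point of $E_j$, one of $8\tau^{1/2}U^*$ and $g_\tau$ exceeds $2^{j-1}$.
Hence
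\[
w_j\le C\big(\tau^{q/2}h_j+\tau^{q/2-1}\big)\qquad\text{for all }\tau\ge1 .
\]
Take $\tau=1/h_j$, or let $\tau\to\infty$ if $h_j=0$. This gives
$w_j\le Ch_j^{1-q/2}$, and therefore $\sum_jw_j^{2/(2-q)}\le C$. By \eqref{mw1},
\[
2^{kq}\mu\{X>2^k\}\le C\sum_jw_j\min\big(2^{(2-q)(j-k)},2^{-\gamma(j-k)}\big).
\]
The right side is the convolution of $(w_j)$ with a summable sequence. So the left
side is bounded in $\ell^{2/(2-q)}$. As $2/(2-q)=(2/\kappa)/q$, this says that
$\|X\|_{q,2/\kappa}\le C$.

For \eqref{m2}, first let $q<p\le(q+2)/2$. Integrating \eqref{mw1} against
$\lambda^{p-1}d\lambda$ gives $\|X\|_p\le C\|X^*\|_p$. Proposition \ref{hed} with
$\tau=1/(p-q)$ and Proposition \ref{heat}(ii) give
$\|X^*\|_p\le C(p-q)^{-1/2}\|f\|_p$. For $(q+2)/2\le p\le2$ we apply the
Riesz--Thorin theorem to $T$.
\end{proof}

We now drop \eqref{reg} and show that Theorem \ref{main} cannot be improved. On the
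hyperbolic space $\mathbb H^3$ we have $-\Delta\ge1$, so \eqref{sub} holds for
$V^+=0$ and $V^-=\alpha$.

\begin{prop}\label{hyp}
Let $A=-\Delta-\alpha$ on $\mathbb H^3$, and let $R$ be either $\nabla A^{-1/2}$ or
$|V|^{1/2}A^{-1/2}$.
\begin{enumerate}
\item[(i)] If $R$ maps $L^{p_-}$ boundedly into $L^{p_-,s}$, then $s\ge2/\kappa$. In
particular $R$ is unbounded on $L^{p_-}$.
\item[(ii)] The norm of $R$ on $L^p$ is at least $c(p-p_-)^{-1/2}$ for
$p\in(p_-,2]$.
\item[(iii)] For $1<p<p_-$, $R$ does not map $L^{p,1}$ into $L^{p,\infty}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in L^2$ be radial and $u=A^{-1/2}f$. The radial measure is
$4\pi\sinh^2r\,dr$, so the shift $g\mapsto g(\cdot+h)$ has norm at most $e^{-2h/p}$
on radial $L^p$ for $h>0$. From $|u(r)|\le\int_0^\infty|u'(r+h)|\,dh$ and
interpolation we get $\|u\|_{p,s}\le C_{p,s}\|\nabla u\|_{p,s}$. For $s=p$ the
constant is $p/2$. It is therefore enough to bound $u$ from below.

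Multiplication by $\sinh r$ turns $A$, on radial functions, into
$-d^2/dr^2+\kappa^2$ on the half-line with the Dirichlet condition. Hence
\[
u(r)\sinh r=\frac1\pi\int_0^\infty
\big(K_0(\kappa|r-t|)-K_0(\kappa(r+t))\big)f(t)\sinh t\,dt ,
\]
where $K_0(x)=\int_0^\infty e^{-x\cosh y}dy$. The function $e^xK_0(x)$ is decreasing
and asymptotic to $\sqrt{\pi/(2x)}$. Recall that $1+\kappa=2/q$. If $f\ge0$ is
supported in $[1,r-1]$, it follows that
\[
u(r)\ge c\,r^{-1/2}e^{-2r/q}\int f(t)e^{2t/q}\,dt .
\]
The choice $f=\one_{[1,2]}$ gives (iii). Next take $f=e^{-2t/q}\one_{[n,2n]}$ with
$n\ge1$. Then $u(r)\ge c\sqrt n\,e^{-2r/q}$ on $[3n,4n]$. So
$\|f\|_q\le Cn^{1/q}$ and $\|u\|_{q,s}\ge c_sn^{1/2+1/s}$. Letting $n\to\infty$
forces $1/s\le1/q-1/2=\kappa/2$, which is (i). For $n=1/(p-q)$ we get
$\|f\|_p\le Cn^{1/p}$ and $\|u\|_p\ge cn^{1/2+1/p}$, which is (ii).
\end{proof}

\section{The endpoint $p_0'$ on $\R^N$ and on doubling manifolds}

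In this section we assume that, for some real $N>2$ and all $x\in M$, $r,t>0$ and
$\theta\ge1$,
\begin{equation}\label{geo}
\mu(B(x,\theta r))\le C\theta^N\mu(B(x,r)),\qquad
k_t(x,x)\le\frac C{\mu(B(x,\sqrt t))},
\end{equation}
where $k_t$ is the heat kernel of $-\Delta$. This is the setting of \cite{AO}, and
it includes $\R^N$ for $N\ge3$. Let $p_0$ be given by \eqref{p0} and
$\nu=N/(N-2)$. From now on we write $q=p_0'$. Constants may depend on $\alpha$, $N$
and the constants in \eqref{geo}, but not otherwise on $V$.

\begin{teo}\label{end}
Assume \eqref{sub} and \eqref{geo}. Then
\[
\|\Gamma A^{-1/2}f\|_{p_0',\infty}\le C\|f\|_{p_0',1}.
\]
\end{teo}

Interpolation with the $L^2$ bound recovers the range $(p_0',2]$ of \cite{As,AO}.
The doubling condition cannot be dropped: $\mathbb H^3$ satisfies the second
inequality in \eqref{geo}, and Proposition \ref{hyp}(iii) applies since
$p_0'<p_-$.

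Off-diagonal estimates are usually obtained by interpolation, which loses the
endpoint. We work with compactly supported functions instead.

\begin{prop}\label{loc}
There is an integer $k=k(\alpha,N)$ such that, for every ball $B$ of radius $r$ and
every $u\in D(A^k)$ with compact support in $B$,
\[
\|u\|_{p_0,\infty}\le C\mu(B)^{\frac1{p_0}-\frac12}\sum_{i=0}^k\|(r^2A)^iu\|_2 .
\]
\end{prop}

\begin{proof}
In this proof, norms and integrals refer to the probability measure
$\bar\mu=\mu/\mu(B)$ on $B$. By \eqref{geo}, the kernel with respect to $\bar\mu$ of
the semigroup of $-r^2\Delta+1$ on $B$, with Dirichlet conditions, is at most
$Ce^{-t}\max(1,t^{-N/2})\le Ct^{-N/2}$. By Varopoulos' theorem
\cite[Section 2.4]{Da}, such a bound implies the Sobolev inequality
\[
\|v\|_{2\nu}^2\le C\big(r^2\|\nabla v\|_2^2+\|v\|_2^2\big),\qquad v\in W^{1,2}_0(B).
\]
Let $2\le p\le p_+$, and let $u\in D(A)$ have compact support in $B$. Apply this
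inequality to $v=(|u|-\lambda)^+$. In Proposition \ref{test} we now have
$\Phi(u)=u$ on $\{|u|>\lambda\}$ and $|\Phi(u)|\le\lambda^{2-p}|u|^{p-1}$. So
\begin{align*}
\lambda^2\bar\mu\{|u|>2\lambda\}^{1/\nu}
&\le C\int_{\{|u|>\lambda\}}\big(r^2|\nabla u|^2+u^2\big)\,d\bar\mu\\
&\le C\lambda^{2-p}\int\big(|r^2Au|\,|u|^{p-1}+|u|^p\big)\,d\bar\mu .
\end{align*}
By H\"older's inequality,
\begin{equation}\label{step}
\|u\|_{\nu p,\infty}\le C\big(\|u\|_p+\|r^2Au\|_p\big),\qquad2\le p\le p_+ .
\end{equation}
Choose exponents $2=s_1<\dots<s_k=p_+$ with $s_{i+1}<\nu s_i$, so that
$L^{\nu s_i,\infty}(\bar\mu)\subset L^{s_{i+1}}(\bar\mu)$. The operator $A$ does not
enlarge supports. We can therefore apply \eqref{step} successively with
$p=s_k,\dots,s_1$ to $u$ and its images under powers of $r^2A$. Since
$\nu p_+=p_0$, this proves the result.
\end{proof}

The semigroup $e^{-tA}$ satisfies the Davies--Gaffney estimate, and hence
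$\cos(t\sqrt A)$ propagates with speed at most one \cite[Section 3]{CS}. By Fourier
inversion, if $G$ is an even Schwartz function and $\widehat G$ is supported in
$[-a,a]$, then $G(t\sqrt A)$ enlarges supports by a distance at most $at$. Put
$\|G\|_*=\sup_s(1+s^2)^{k+1}|G(s)|$.

\begin{prop}\label{wave}
Let $G$ be a real even Schwartz function with $\widehat G$ supported in $[-2,2]$.
Let $E\subset B(x,t)$ and $|b|\le\one_E$. Then $w=G(t\sqrt A)b$ is supported in
$\overline{B(x,3t)}$, and
\[
\|w\|_2+t\|\Gamma w\|_2\le C\|G\|_*\,\mu(B(x,t))^{\frac12-\frac1q}\mu(E)^{\frac1q}.
\]
\end{prop}

\begin{proof}
The function $u=G(t\sqrt A)w$ has compact support in $B(x,6t)$. Since
$1/p_0-1/2=1/2-1/q<0$, Proposition \ref{loc} and the spectral theorem give
\[
\|w\|_2^2=(b,u)\le q\,\mu(E)^{\frac1q}\|u\|_{p_0,\infty}
\le C\mu(E)^{\frac1q}\mu(B(x,t))^{\frac12-\frac1q}
\sup_s\big[(1+s^2)^k|G(s)|\big]\,\|w\|_2 .
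\]
This bounds $\|w\|_2$. The same argument for $s^2G(s)$ bounds $\|t^2Aw\|_2$.
Finally $t^2\|\Gamma w\|_2^2\le C\|t^2Aw\|_2\|w\|_2$ by \eqref{gam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
As in Section 3 we may assume $V^+\ge\eta>0$. Since $L^{q,\infty}$ is normable, it
suffices to prove
\[
\mu\{|Tf|>\lambda\}\le C\lambda^{-q}\mu(E)\qquad
\text{when }|f|\le\one_E,\ \mu(E)<\infty .
\]
For $\lambda\ge1$ this follows from the $L^2$ bound, so let $\lambda<1$. Let
$\Omega$ be the open set where the uncentered maximal function of $\one_E$ exceeds
$\lambda^q$. Then $\mu(\Omega)\le C\lambda^{-q}\mu(E)$, and $E\subset\Omega$ up to a
null set. We may suppose $\Omega\ne M$.

Take a Whitney covering of $\Omega$ by balls $B_i=B(x_i,r_i)$: the balls $4B_i$ lie
in $\Omega$ and have bounded overlap, and a fixed dilate of each $B_i$ meets
$M\setminus\Omega$. Then $\mu(E\cap B_i)\le C\lambda^q\mu(B_i)$. Write
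$f=\sum_ib_i$, where the $b_i$ live on disjoint sets and
$|b_i|\le\one_{E\cap B_i}$.

Fix real even Schwartz functions $\chi,\psi$ with Fourier transforms supported in
$[-1,1]$, such that $|1-\chi(s)|\le C|s|^{N+1}$ and $\int_0^\infty\psi=1$. The
condition on $\chi$ prescribes finitely many moments of $\widehat\chi$. Put
$g_i=\chi(r_i\sqrt A)b_i$ and $h_i=b_i-g_i$. The function $g_i$ is supported in
$\overline{2B_i}$, and $\|g_i\|_2\le C\lambda\mu(B_i)^{1/2}$ by Proposition
\ref{wave}. By bounded overlap, $\|\sum g_i\|_2^2\le C\lambda^2\mu(\Omega)$. Hence
\begin{equation}\label{good}
\mu\big\{\big|T\textstyle\sum g_i\big|>\lambda/2\big\}\le C\mu(\Omega).
\end{equation}

For $h_i$ we use $A^{-1/2}=\int_0^\infty\psi(t\sqrt A)\,dt$. The part of this
integral over $t>r_i$ converges in $D(\fa)$. The remaining part
$\int_0^{r_i}\psi(t\sqrt A)h_i\,dt$ thus belongs to $D(\fa)$, and it is supported in
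$\overline{3B_i}\subset\Omega$. By \eqref{gam}, its image under $\Gamma$ vanishes
a.e. outside $\Omega$. For $t>r_i$ we have $\psi(t\sqrt A)h_i=G(t\sqrt A)b_i$ with
\[
G(s)=\psi(s)\big(1-\chi(r_is/t)\big),\qquad\|G\|_*\le C(r_i/t)^{N+1},
\]
and $\widehat G$ is supported in $[-2,2]$. Proposition \ref{wave}, the
Cauchy--Schwarz inequality on $B(x_i,4t)$ and \eqref{geo} give
\[
\|\Gamma\psi(t\sqrt A)h_i\|_1
\le\frac Ct\Big(\frac{r_i}t\Big)^{N+1}\mu(B(x_i,t))^{1-\frac1q}\,
\lambda\,\mu(B_i)^{\frac1q}\le C\lambda\,\mu(B_i)\,\frac{r_i}{t^2}.
\]
Integrating over $t>r_i$ yields
$\|Th_i\|_{L^1(M\setminus\Omega)}\le C\lambda\mu(B_i)$. The series $\sum h_i$
converges in $L^2$, so
\[
\mu\big\{\big|T\textstyle\sum h_i\big|>\lambda/2\big\}
\le\mu(\Omega)+C\sum_i\mu(B_i)\le C\mu(\Omega).
\]
Together with \eqref{good}, this proves the theorem.
\end{proof}

We finish with two examples on $\R^N$, $N\ge3$, both with $V^+=0$. In each, $R$
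denotes either $\nabla A^{-1/2}$ or $|V|^{1/2}A^{-1/2}$. The first is the Hardy
potential. Its behaviour is essentially known \cite{As,HL,He}, and we include the
short argument.

\begin{prop}
Let $V^-=\alpha(N-2)^2/(4|x|^2)$. If $R$ maps $L^{p_0',s_1}$ boundedly into
$L^{p_0',s_2}$, where $1\le s_1,s_2\le\infty$, then $s_1=1$ and $s_2=\infty$. For
$1<p<p_0'$, $R$ does not map $L^{p,1}$ into $L^{p,\infty}$.
\end{prop}

\begin{proof}
Hardy's inequality gives \eqref{sub}. By \cite[Lemma 2.2]{KMVZZ}, the kernel of
$A^{-1/2}$ is comparable to
\[
|x-y|^{1-N}\min\Big(\frac{|x|}{|x-y|},\frac{|y|}{|x-y|},1\Big)^{-\sigma},\qquad
\sigma=\frac{(N-2)(1-\kappa)}2=\frac N{p_0}.
\]
Let $0\le f\in L^2$ be supported in the unit ball, and let $u=A^{-1/2}f$. Then
\[
|x|^{-1}u(x)\ge c\,|x|^{-N/q}\int|y|^{-N/p_0}f(y)\,dy\qquad\text{for }|x|\ge2 .
\]
As $u\in\dot W^{1,2}(\R^N)$, we have $|u|\le C|x|^{1-N}*|\nabla u|$. O'Neil's
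convolution and product inequalities \cite{ON} then give
$\||x|^{-1}u\|_{p,s}\le C_{p,s}\|\nabla u\|_{p,s}$ for $1<p<N$. So it suffices to
consider $|x|^{-1}u$. The function $|x|^{-N/q}\one_{\{|x|\ge2\}}$ lies in
$L^{q,s_2}$ only for $s_2=\infty$, and it lies in no $L^{p,\infty}$ with $p<q$. The
function $|y|^{-N/p_0}\one_{\{|y|\le1\}}$ lies in $L^{p_0,s_1'}$ only for $s_1=1$.
The claims follow.
\end{proof}

In particular, since $p_0'\to p_-$ as $N\to\infty$, no exponent below $p_-$ admits a
dimension-free bound. The second example is modelled on Shen's counterexample for
nonnegative potentials \cite[Section 7]{Sh}.

\begin{prop}
For every $\alpha\in(0,1)$ there is a compactly supported $V^-$ satisfying
\eqref{sub} such that $R$ is unbounded on $L^p(\R^N)$ for all $p>2$.
\end{prop}

\begin{proof}
Write $x=(x',x'')\in\R^2\times\R^{N-2}$, $r=|x'|$ and $\ell=\log(1/r)$. On
$Q=\{r<1/e,\ |x''|<1\}$ put $w=1-\delta/\ell$, where $0<\delta\le1/2$. Then
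$1/2\le w\le1$ and $|\nabla w|=\delta r^{-1}\ell^{-2}\in L^2(Q)$. Since
$r\,\partial_rw\to0$ as $r\to0$, we have $-\Delta w=2\delta r^{-2}\ell^{-3}$ in the
sense of distributions on $Q$. Let $V^-=\one_Q(-\Delta w)/w$.

Leray's inequality $\int v^2r^{-2}\ell^{-2}\le4\int|\nabla v|^2$ holds for
$v\in C_c^\infty(\{r<1\})$. With a cutoff and the Sobolev inequality, it gives
$\int V^-v^2\le C_N\delta\int|\nabla v|^2$ for all $v\in W^{1,2}(\R^N)$. So
\eqref{sub} holds for small $\delta$.

Let $\zeta=\zeta_1(x')\zeta_2(x'')\in C_c^\infty(Q)$, with each factor equal to $1$
near the origin, and let $u=\zeta w$. Then $u\in D(A)$, and
$Au=-w\Delta\zeta-2\nabla\zeta\cdot\nabla w$ is bounded with compact support. For
$2<p\le p_+$, Proposition \ref{heat}(i) gives
$\|u-e^{-tA}u\|_p\le\min(2\|u\|_p,t\|Au\|_p)$. Hence
\[
A^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tA}u)\,\frac{dt}{t^{3/2}}
\in L^2\cap L^p .
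\]
Near the origin, however, $|\nabla u|=\delta r^{-1}\ell^{-2}$ and
$|V|^{1/2}u\ge\sqrt\delta\,r^{-1}\ell^{-3/2}$, and neither is in $L^p$. So $R$ is
unbounded on $L^p$ for $2<p\le p_+$. Boundedness for a larger $p$ would contradict
this by interpolation with $L^2$.
\end{proof}

\end{document}
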